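\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.76,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Reaction-diffusion equations with degenerate noise]{Classification
of invariant measures and asymptotic behavior for one-dimensional
reaction-diffusion equations with multiplicative Poisson and Wiener noise}
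\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the invariant measures of scalar reaction-diffusion equations
on an interval, driven by multiplicative Poisson and Wiener noise with
order-preserving jumps. Neither strong dissipativity nor any nondegeneracy
of the noise is assumed. Each ergodic measure is the law of a stationary
solution that is a function of the past noise, and it is determined by one
real number, its mean boundary value. Every solution converges in
probability to a pair of adjacent stationary solutions, and all limit points
of the transition probabilities are invariant. This is the stochastic
counterpart of the convergence theorem of Zelenyak and Matano; the pair
cannot in general be replaced by a single solution. The proofs rest on a
Sturm theory for It\^o equations, derived from total positivity.
\end{abstract}

\maketitle

\section{Introduction}
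This paper describes all invariant measures, and the long-time behavior of
all solutions, of the equation
\begin{equation}\label{eq:main}
du+Au\,dt+f(u)\,dt=F(u)\,dt+\sum_j B_j(u)\,dW_j
+\int_Z G(z,u(t-))\,\bar\mu(dt,dz)
\end{equation}
on $L_2(D)$, $D=(0,1)$. The operator $-A$ is the second derivative with
Dirichlet or Neumann conditions, $f$ is monotone and superlinear, $F$, $B_j$
and $G$ are superposition operators with Lipschitz coefficients, the $W_j$
are Wiener processes, and $\bar\mu$ is a compensated Poisson measure. The
hypotheses are listed in Section~\ref{sec:wp}. Apart from regularity, they
only ask that the jumps preserve order. The Lipschitz constant of $F$ is
arbitrary. The noise may have rank one, it may vanish on a part of $D$ or at
some values of $u$, and its L\'evy measure may consist of a single atom.

Equations of this type with Poisson noise were shown to be well posed, in any
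dimension, by Marinelli and R\"ockner \cite{MR}. For a strongly dissipative
drift they proved that there is a unique invariant measure, which attracts
all solutions. In the weakly dissipative case, where $f$ is only superlinear,
they obtained the existence of an invariant measure. Work on this second case
has mostly looked for conditions on the noise that give uniqueness:
ellipticity \cite{Cerrai,DZ}, bracket conditions \cite{HM}, the presence of a
positive direction \cite{BS}, or a balance between degenerate noise and
singular drift \cite{SZ}. For jump noise see \cite{PSXZ,WYZZ} and, for the
Navier--Stokes system, \cite{PZZ}. If an order-preserving system has a unique
invariant measure and is mixing, then all its solutions synchronize
\cite{CS,FGS}. Much less is known when uniqueness fails. The largest and the
smallest stationary solution can be constructed by monotonicity \cite{AC},
and the nonnegative solutions of some equations with an absorbing state have
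been analyzed \cite{FS,KKMS}. We know of no result that describes all
invariant measures of \eqref{eq:main}, or all its solutions, for a general
noise.

Without noise there is a complete answer: every bounded solution converges to
an equilibrium (Zelenyak \cite{Zel}, Matano \cite{Mat}). Sturm's theorem on
the number of zeros, in the form given by Angenent \cite{Ang}, has extended
this to time-periodic equations \cite{BPS}. The results closest to ours are
those of Shen and Yi \cite{SY1,SY2} on almost periodic forcing. They order
solutions by their boundary values, and prove that minimal sets are almost
one-to-one extensions of the forcing and that a limit set contains at most
two of them. Slijep\v{c}evi\'c \cite{Sli} applied the zero number to invariant
measures of autonomous and time-periodic equations, and suggested that the
method should extend to random forces. For random dynamical systems on the
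real line it is classical that ergodic measures are random Dirac masses
\cite[\S1.8]{Arn}.

We obtain the following results. a) The ergodic invariant measures of
\eqref{eq:main} are parametrized by their mean boundary values, which form a
compact set $K\subset\R$. Each of them is mixing and is the law of a
stationary solution $e_\kappa$, $\kappa\in K$, which is a function of the past
noise (Theorem~\ref{thm:class}). b) For every initial datum there are two
random points $\kappa_-\le\kappa_+$ of $K$, equal or adjacent, such that the
solution approaches the pair $\{e_{\kappa_-},e_{\kappa_+}\}$ in probability.
Every limit point of its law is invariant, so that periodic laws, for
instance, do not exist (Theorem~\ref{thm:conv}). c) The conclusion in b) is
optimal, since a solution may alternate forever between the two elements of
the pair, and its law may fail to converge (Remark~\ref{rmk:sharp}). The
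results are specific to an interval, and we obtain no rates of convergence.

There are two main difficulties. First, the difference of two solutions
satisfies an It\^o equation with merely bounded coefficients, to which
Angenent's theorem does not apply. We replace that theorem by estimates for
the minors of the solution operator. They start from the total positivity of
the heat kernel \cite{Kar,KM} and use the contraction of high-dimensional
volumes, as in the theory of attractors \cite{Tem}. Second, the knowledge of
the invariant measures only controls time averages. To remove the averaging
we show that a solution cannot keep returning to a stationary solution from
which a complete solution escapes (Lemma~\ref{lm:return}).

Section~\ref{sec:wp} contains well-posedness and the Sturm theory,
Section~\ref{sec:inv} the classification of invariant measures, and
Section~\ref{sec:asy} the convergence theorem. Two facts on total positivity
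are recalled in the Appendix.

We end with some notation. The letter $N$ denotes constants that may change
from line to line, and $a\lesssim b$ means $a\le Nb$. A function and its
superposition operator are denoted by the same symbol. We write $|\cdot|$ and
$\ip{\cdot}{\cdot}$ for the norm and the scalar product of $H=L_2(D)$,
$|\cdot|_p$ for the norm of $L_p(D)$, and $\lambda(\phi)$ for
$\int\phi\,d\lambda$. Probability measures converge in the weak sense.

\section{Well-posedness and sign changes}\label{sec:wp}
Let $(\Omega,\cF,(\cF_t)_{t\in\R},\P)$ satisfy the usual conditions and carry
independent real Wiener processes $W_j$, $j\in\mathbb N$, and a Poisson
measure $\mu$ on $\R\times Z$ with compensator $\mathrm{Leb}\otimes m$. Here
$Z$ is a standard Borel space and $m$ is $\sigma$-finite. The family $\omega$
of the increments of $(W_j)$ and $\mu$ is called the noise; the increments
after time $t$ are independent of $\cF_t$. We write $\cG_s^t$ for the
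$\sigma$-field of the increments between $s$ and $t$, and $\theta_t$ for the
time shift of the noise, which is mixing. The stochastic basis will be
enlarged by additional randomness whenever needed.

Let $Av=-v''$, with a Dirichlet or a Neumann condition at each endpoint of
$D$. Set $S(t)=e^{-tA}$, $V=D(A^{1/2})$ and $\|v\|^2=|v|^2+|v'|^2$. The
\emph{boundary value} of $v\in C^1(\bar D)$ is
\[
\gamma(v)=\begin{cases} v(0),&\text{if the condition at $0$ is Neumann},\\
v'(0),&\text{if the condition at $0$ is Dirichlet}.\end{cases}
\]
The measurable functions $f(r)$, $F(r,\xi)$, $B_j(r,\xi)$, $G(z,r,\xi)$,
where $r\in\R$ and $\xi\in D$, satisfy the following hypotheses throughout.
\begin{itemize}
\item[(H1)] $f$ is nondecreasing and locally Lipschitz, and
$f(r)/r\to\infty$ as $|r|\to\infty$. $F$ is Lipschitz in $r$ with constant
$\eta$, and $F(0,\cdot)\in H$.
\item[(H2)] $B_j$ and $G(z,\cdot)$ are Lipschitz in $r$ with constants $L_j$
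and $L(z)$. They map $V$ into $V$, with $\|B_j(v)\|\le L_j(1+\|v\|)$ and
$\|G(z,v)\|\le L(z)(1+\|v\|)$. Moreover
$L_*:=\sum_jL_j^2+\int_ZL^2\,dm<\infty$.
\item[(H3)] There is a measurable $\ell:Z\to(0,1]$ such that
$r\mapsto r+G(z,r,\xi)-\ell(z)r$ is nondecreasing for all $z$, $\xi$.
\end{itemize}
Hypothesis (H3) holds automatically for additive noise, and it restricts only
those $z$ for which $L(z)\ge1$. We denote by $u(t;s,x)$ the solution with
$u(s)=x$, and set $u(t,x)=u(t;0,x)$.

\begin{prop}\label{prop:wp}
For $x\in V$, equation \eqref{eq:main} has a unique solution that is
c\`adl\`ag in $V$ and locally square integrable in $D(A)$. One has
\begin{gather}
\E|u(t,x)-u(t,y)|^2\le e^{Nt}|x-y|^2,\label{eq:lip}\\
\E\sup_{t\le1}\|u(t,x)\|^2+\E\int_0^1|Au(t,x)|^2\,dt\le N(1+\|x\|^2),
\label{eq:V}\\
\E\|u(t,x)\|^2\le N(1+e^{-t}|x|^2),\qquad t\ge1.\label{eq:diss}
\end{gather}
\end{prop}
\begin{proof}
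If $f$ is Lipschitz, there is a unique variational solution in the triple
$V\subset H\subset V'$ \cite{Gy}. Along it the noise coefficients are square
integrable in $V$ and $F(u)-f(u)$ is square integrable in $H$. The same
theory, applied to the linear equation in the triple $D(A)\subset V\subset
H$, gives the stated regularity. For $v\in D(A)$ one has
$\ip{f(v)-f(0)}{Av}=\int_Df'(v)(v')^2\ge0$. Hence It\^o's formula for the
squared norms \cite{GK} and the inequalities of Davis and Gronwall give
\eqref{eq:lip} and \eqref{eq:V}, with constants that depend on $f$ only
through $f(0)$.

In general replace $f$ by its truncation $f((-R)\vee r\wedge R)$. The
resulting solution solves \eqref{eq:main} until $|u|_\infty$ exceeds $R$.
Since $V\subset L_\infty(D)$, \eqref{eq:V} shows that these solutions patch
to a global one. The superlinearity of $f$ and It\^o's formula for $|u|^2$
give $\E|u(t)|^2\le e^{-t}|x|^2+N$ and
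$\int_t^{t+1}\E\|u(s)\|^2ds\lesssim1+\E|u(t)|^2$. Together with \eqref{eq:V}
this gives \eqref{eq:diss}.
\end{proof}

As in \cite{MR}, solutions with $x\in H$ are defined by continuity, using
\eqref{eq:lip}. They satisfy \eqref{eq:diss}, so they belong to $V$ for
$t\ge1$. There is a jointly measurable map $\Phi_t$ such that
$u(s+t;s,x)=\Phi_t(x,\theta_s\omega)$ a.s.\ for every $\cF_s$-measurable $x$.
We denote by $P_t$ the transition semigroup on $H$, and also the semigroups on
$H^2$ and $H^3$ obtained by solving \eqref{eq:main} with the same noise from
two or three initial data. The map $(t,\lambda)\mapsto\lambda P_t$ is
continuous.

An \emph{entrance law} is a tight family $(\lambda_s)_{s\in\R}$ of probability
measures with $\lambda_sP_t=\lambda_{s+t}$. Apply \eqref{eq:diss} to
$\|x\|^2\wedge n$ and let first $t$ and then $n$ tend to infinity. This shows
that each marginal of an entrance law, and by \eqref{eq:V} each invariant
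measure $\nu$, satisfy
\begin{equation}\label{eq:mom}
\int\|x\|^2\,\lambda_s(dx)\le N,\qquad\int|Ax|^2\,\nu(dx)\le N.
\end{equation}

\begin{defi}
For $k\ge1$, let $C_k$ be the set of $w\in H$ for which there are points
$0=\zeta_0\le\dots\le\zeta_k=1$ with $(-1)^{l-1}w\ge0$ a.e.\ on
$(\zeta_{l-1},\zeta_l)$, $1\le l\le k$. Set $C_{-k}=-C_k$ and $C_0=\{0\}$. The
type $\tau(w)$ is the integer $k$ of least modulus such that $w\in C_k$, and
$\tau(w)=\infty$ if there is none.
\end{defi}
Thus a function of type $k\neq0$ changes sign $|k|-1$ times and starts with
the sign of $k$. The cones $C_k$ are closed, and $w\in C_k$ if and only if
$\tau(w)=k$ or $|\tau(w)|<|k|$. If $w_1$, $w_2$, $w_1+w_2$ have finite types
and the first two types are nonnegative, so is the third.

\subsection{The linear equation}
For $R\ge\eta$, let $\cM_R$ be the class of random fields of the form
\[
dM(t,\xi)=a(t,\xi)\,dt+\sum_jb_j(t,\xi)\,dW_j+\int_Zg(t,z,\xi)\,\bar\mu(dt,dz),
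\]
with predictable coefficients such that $-R\le a\le\eta$, $|b_j|\le L_j$,
$|g|\le L(z)$ and $1+g\ge\ell(z)$. Let $T(s,t)v$ be the mild solution of
\begin{equation}\label{eq:lin}
dw+Aw\,dt=w(t-)\,dM,\qquad w(s)=v.
\end{equation}
If $f$ is Lipschitz, the difference of two solutions of \eqref{eq:main} solves
such an equation: take for $a$, $b_j$, $g$ the difference quotients of $F-f$,
$B_j$, $G$ along the two solutions, and zero where these coincide.

We call $(v_1,\dots,v_k)$ an \emph{ordered family} if the $v_j$ are bounded,
nonnegative and nonzero, and are supported in disjoint intervals numbered from
left to right.

\begin{lemma}\label{lm:minor}
Let $M\in\cM_R$, $h>0$ and $T=T(0,h)$.
\begin{itemize}
\item[(i)] For nonnegative $\psi,v\in H$ one has
$\E[\ip{\psi}{Tv}^2\,|\,\cF_0]\le e^{(2\eta+L_*)h}\ip{\psi}{S(h)v}^2$.
\item[(ii)] For all $k$ and $\eps>0$ there is $c=c(k,h,R,\eps)>0$ such that,
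for any two ordered families $(\psi_i)$ and $(v_j)$ of length $k$,
\[
\P\Big(\det\big(\ip{\psi_i}{Tv_j}\big)\ge
c\,\det\big(\ip{\psi_i}{S(h)v_j}\big)\Big)\ge1-\eps .
\]
\end{itemize}
\end{lemma}
\begin{proof}
\textsl{Step 1.} We approximate $T$ by splitting. Let $t_l=lh/n$, and let
$[s]$ be the last $t_l\le s$. Let $X_l(s,\xi)>0$ be the stochastic
exponential of $M(\cdot,\xi)$ started at time $t_l$, and
$X_l=X_l(t_{l+1},\cdot)$. Define $T_0v=v$ and $T_{l+1}v=S(h/n)(X_lT_lv)$. If
$y(s)=X_l(s)T_lv$ on $[t_l,t_{l+1})$, then
\[
T_lv=S(t_l)v+\int_0^{t_l}S(t_l-[s])\,y(s-)\,dM(s),
\qquad\E|y(s)-y([s])|^2\lesssim_{R,h}|v|^2/n.
\]
Subtract the mild form of \eqref{eq:lin}. With $w(s)=T(0,s)v$, we find that
$\E|T_lv-w(t_l)|^2$ is bounded by a multiple of
\[
\int_0^{t_l}\E|y([s])-w([s])|^2\,ds
+\int_0^h\E\big(|w(s)-w([s])|^2+|(S(s-[s])-I)w(s)|^2\big)\,ds+\frac{|v|^2}{n}.
\]
The last two terms tend to zero as $n\to\infty$. By Gronwall's lemma,
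$T_nv\to Tv$ in mean square.

\smallskip\noindent\textsl{Step 2.} Since $a\le\eta$, one has
$\E[X_l(\xi)^2|\cF_{t_l}]\le e^{(2\eta+L_*)h/n}$. The heat kernel is positive,
so Minkowski's inequality gives, by induction on $l$,
$\E[(T_lv)(\xi)^2|\cF_0]\le e^{(2\eta+L_*)t_l}(S(t_l)v)(\xi)^2$. One more
application of Minkowski's inequality proves (i).

\smallskip\noindent\textsl{Step 3.} Let
$D_k=\{0<\xi_1<\dots<\xi_k<1\}$ and
$Y_l=\det(\ip{S(h-t_l)\psi_i}{T_lv_j})$. By the Cauchy--Binet formula,
\[
Y_l=\int_{D_k}\Theta_l(\xi)\,d\xi,\qquad
Y_{l+1}=\int_{D_k}\Theta_l(\xi)\prod_{i=1}^kX_l(\xi_i)\,d\xi,
\]
where $\Theta_l(\xi)=\det\big((S(h-t_l)\psi_j)(\xi_i)\big)
\det\big((T_lv_j)(\xi_i)\big)$. Proposition~\ref{prop:heat} and induction on
$l$ show that $\Theta_l\ge0$ and $Y_l>0$. Jensen's inequality for the
probability density $\Theta_l/Y_l$ gives
\[
\log(Y_{l+1}/Y_l)\ge\int_Dq_l(\xi)\log X_l(\xi)\,d\xi,
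\]
where $q_l\ge0$, the sum of the $k$ marginals of that density, is
$\cF_{t_l}$-measurable and has integral $k$.

Let $Z_1=\{L>1/2\}$, which has finite measure. For $|r|\le1/2$ one has
$|\log(1+r)|\le2|r|$ and $\log(1+r)-r\ge-r^2$. The explicit formula for the
stochastic exponential therefore gives
\[
\log X_l(\xi)\ge U_l(\xi)-(R+2L_*)\frac hn
+\int_{(t_l,t_{l+1}]\times Z_1}\log\ell\,d\mu,
\]
where $U_l$ is the sum of the integrals over $(t_l,t_{l+1}]$ of $b_j$ with
respect to $W_j$ and of $\one_{Z\setminus Z_1}\log(1+g)$ with respect to
$\bar\mu$. Given $\cF_{t_l}$, $U_l(\xi)$ has mean zero and variance at most
$4L_*h/n$. Summing over $l$,
\[
\log(Y_n/Y_0)\ge U-k(R+2L_*)h+k\int_{(0,h]\times Z_1}\log\ell\,d\mu,
\qquad\E U^2\le4k^2L_*h.
\]
The last integral is a finite sum that does not depend on $n$, $M$, $\psi_i$
or $v_j$. Hence $\P(Y_n\ge cY_0)\ge1-\eps$ for a suitable $c$, and Step 1
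gives (ii).
\end{proof}

Let $n$ be a power of $2$ and divide $D$ into consecutive intervals
$E_1,\dots,E_n$ of length $1/n$, called cells. Set $\chi_j=n\one_{E_j}$,
$w_j=\int_{E_j}w$ and $\Pi_nw=\sum_jw_j\chi_j$. Apply (i) to indicators of
cells and let $n\to\infty$. We find that $T(s,t)$ is a random
Hilbert--Schmidt operator, and that
\begin{equation}\label{eq:HS}
\E\big[\|T(s,s+1)\|_{HS}^2\,\big|\,\cF_s\big]\le N_0,
\end{equation}
with $N_0$ independent of $R$. By (ii) and Proposition~\ref{prop:heat},
almost surely all minors of all the matrices
$\sT=(\ip{\one_{E_i}}{T\chi_j})_{i,j\le n}$ are strictly positive. We work on
this event.

Fix a set $J$ of $k-1$ indices. For $I=\{i_1<\dots<i_k\}$, let $\Delta_I(j)$
be the minor of $\sT$ with rows $I$ and columns $J\cup\{j\}$, and
$\Delta_I(j)=0$ if $j\in J$. Let $s_j=(-1)^{\#\{j'\in J:\,j'<j\}}$. Consider
the determinant with rows $I$ whose first column is $\sT w$ and whose other
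columns are the columns $J$ of $\sT$. Expanding it in two ways gives
\begin{equation}\label{eq:cof}
\sum_js_jw_j\Delta_I(j)=
\sum_{l=1}^k(-1)^{l-1}(\sT w)_{i_l}\det\sT[I\setminus\{i_l\},J].
\end{equation}
Call $I$ \emph{bad} if $(-1)^l(\sT w)_{i_l}>0$ for all $l$. For such an $I$
both sides of \eqref{eq:cof} are negative, and $\Pi_nT\Pi_nw\in C_k$ if and
only if there is no bad $I$. The first part of the next lemma is the classical
variation diminishing argument \cite{Kar}.

\begin{lemma}\label{lm:vd}
Almost surely $T(s,t)C_k\subset C_k$ for all $k$. If $w\ne0$ is bounded and
has finite type, then $T(s,t)w\ne0$ a.s.
\end{lemma}
\begin{proof}
It suffices to consider $w$ of type $k>0$. For large $n$ the points
$\zeta_1,\dots,\zeta_{k-1}$ lie in distinct cells; let $J$ be the set of their
indices. Then $s_jw_j\ge0$ for $j\notin J$, so no $I$ is bad. Thus
$\Pi_nT\Pi_nw\in C_k$, and $Tw\in C_k$ because $C_k$ is closed. If $w$ is
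bounded, it is the alternating sum of an ordered family $(v_j)$, and the
$Tv_j$ are a.s.\ linearly independent by Lemma~\ref{lm:minor}(ii).
\end{proof}

\begin{lemma}\label{lm:dim}
There is $k_0$, independent of $R$, such that
$\E\dist(T(0,l)w,C_{k_0})\le3\cdot2^{-l}\|w\|$ for all $M\in\cM_R$, $w\in V$
and $l\in\mathbb N$.
\end{lemma}
\begin{proof}
Let $U=T(l-1,l)\cdots T(0,1)$, and let $\varsigma_1\ge\varsigma_2\ge\dots$ be
its singular values. The product of the first $k$ singular values is
submultiplicative. For an operator $T$, this product to the power $2/k$ is at
most $\|T\|_{HS}^2/k$. Hence \eqref{eq:HS} gives
$\E\varsigma_k^2\le(N_0/k)^l$.

Consider the step functions $p$ on $n$ cells such that $\Pi_nw-p$ is
orthogonal to the first $k-1$ right singular vectors of $U$. Among those that
minimize $|p|_1$, choose one with minimal support. There are $k-1$ linear
constraints, so $p$ is supported by at most $k-1$ cells. Hence $p\in C_k$,
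$Up\in C_k$, and $|p|\le\sqrt n\,|p|_1\le\sqrt n\,|w|$. Since
$|w-\Pi_nw|\le\|w\|/n$, we obtain
\[
\dist(Uw,C_k)\le\varsigma_1\|w\|/n+2\sqrt n\,\varsigma_k|w|.
\]
Take $n=q^l$, where $q\ge2\sqrt{N_0}$ is a power of $2$, and
$k=k_0\ge4qN_0$.
\end{proof}

The cones $C_k$ have empty interior in $H$. Nevertheless, a whole neighborhood
of a nonzero element of $C_k$ is mapped into $C_k$ with high probability. This
is our substitute for the fact that zeros become simple. We set
$\psi^n=n\one_{E_1}$ if the condition at $0$ is Neumann, and
$\psi^n=2n^2\one_{E_1}$ if it is Dirichlet, so that
$\ip{\psi^n}{v}\to\gamma(v)$ for $v\in D(A)$.

\begin{lemma}\label{lm:open}
Let $d\in H$ have type $k>0$, and let $R\ge\eta$, $\eps>0$. There are
$\zeta>0$, $h_0\in(0,1]$ and, for each $h\le h_0$, a number $\delta>0$ with
the following property. If $M\in\cM_R$ and $|w-d|\le\delta$, then with
probability at least $1-\eps$ the function $T(0,h)w$ belongs to $C_k$ and is
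nonnegative on $(0,\zeta)$.
\end{lemma}
\begin{proof}
It is enough to bound the exceptional probability by a multiple of $\eps$. Let
$\zeta_l$ and $J$ be associated with $d$ as in the proof of
Lemma~\ref{lm:vd}, and write $T=T(0,h)$.

\smallskip\noindent\textsl{Step 1.} Choose dyadic intervals $Q_l$ with closure
in $(\zeta_{l-1},\zeta_l)$ such that $(-1)^{l-1}\int_{Q_l}d>0$. One has
$\E|Tv-S(h)v|^2\lesssim_Rh|v|^2$. Hence there is $h_0$ such that, for
$h\le h_0$, small $\delta$ and large $n$,
\begin{equation}\label{eq:ref}
(-1)^{l-1}\int_{Q_l}Tv>0,\qquad1\le l\le k,\quad v\in\{w,\Pi_nw\},
\end{equation}
with probability at least $1-\eps$. If \eqref{eq:ref} holds and $Tw\in C_k$,
then $Tw\ge0$ to the left of $Q_1$. As $C_k$ is closed, it remains to bound
the probability that a bad set exists, uniformly for large $n$.

\smallskip\noindent\textsl{Step 2.} Assume \eqref{eq:ref}, and pick cells
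$\rho_l$ in $Q_l$ with $(-1)^{l-1}(\sT w)_{\rho_l}>0$. If there is a bad set,
then there is one with at most one index to the left of $\rho_1$ and at most
one to the right of $\rho_k$. Indeed, if $(\sT w)_i<0$ for some $i<\rho_1$,
take $\{i,\rho_1,\dots,\rho_{k-1}\}$. If $(-1)^k(\sT w)_i>0$ for some
$i>\rho_k$, take $\{\rho_2,\dots,\rho_k,i\}$. Otherwise every bad set lies
between $\rho_1$ and $\rho_k$.

Fix $k-1$ dyadic intervals with disjoint closures in $(0,\inf Q_1)$. Let
$\mathcal I^-$ be the family of sets consisting of the first cell and of one
cell from each of these intervals. Define $\mathcal I^+$ symmetrically, with
the last cell and intervals in $(\sup Q_k,1)$. We have shown that it suffices
to exclude bad sets $I$ such that $I^-\le I\le I^+$, componentwise, for all
$I^\pm\in\mathcal I^\pm$.

\smallskip\noindent\textsl{Step 3.} Let $d^-$ and $d^+$ be nonzero
restrictions of $d$ to two disjoint dyadic intervals with closure in
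$(0,\zeta_1)$, the first to the left of the second. Split the absolute value
of the function $w-d$ into its parts $r^-$ and $r^+$ to the left and to the
right of the right endpoint of the first interval. Write
$\Delta_I(v)=\sum_jv_j\Delta_I(j)$ and
$\Delta^\pm=\sum_{I\in\mathcal I^\pm}\Delta_I$. The left side of
\eqref{eq:cof} is at least
\[
\Delta_I(d^+)-\Delta_I(r^-)+\Delta_I(d^-)-\Delta_I(r^+).
\]
Since $r^-$ lies to the left of $d^+$, and $d^-$ to the left of $r^+$,
Proposition~\ref{prop:jacobi} gives, for the sets $I$ of Step 2,
\[
\frac{\Delta_I(r^-)}{\Delta_I(d^+)}\le\frac{\Delta^-(r^-)}{\Delta^-(d^+)},
\qquad
\frac{\Delta_I(r^+)}{\Delta_I(d^-)}\le\frac{\Delta^+(r^+)}{\Delta^+(d^-)}.
\]
No such $I$ is bad if both right sides are less than one.

\smallskip\noindent\textsl{Step 4.} We treat the first quotient; the second is
symmetric. Let $\psi_1=\psi^n$, and let $\psi_2,\dots,\psi_k$ be the
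indicators of the intervals that define $\mathcal I^-$. By multilinearity, and
up to a factor that cancels in the quotient,
$\Delta^-(v)=\det(\ip{\psi_i}{Tv^j})$, where $v^1=\sum_js_jv_j\chi_j$ and
$v^2,\dots,v^k$ are the $\chi_j$, $j\in J$. The functions $S(h)\psi_i$ are
bounded uniformly in $n$. By Lemma~\ref{lm:minor}(i), the entry
$\ip{\psi_i}{Tv^j}$ has $L_2(\Omega)$-norm at most $N|v^j|_1$. As
$|\chi_j|_1=1$ and $|r^-|_1\le\delta$, the numerator is at most
$N(k,h,\eps)\delta$ with probability at least $1-\eps$.

For $v=d^+$ the family $(v^j)$ is ordered. By Lemma~\ref{lm:minor}(ii), with
probability at least $1-\eps$ the denominator is at least
$c\det(\ip{\psi_i}{S(h)v^j})$. As $n\to\infty$, the first row tends to the
functional $\gamma$, $v^1$ tends to $d^+$, and $v^2,\dots,v^k$ tend to the
Dirac masses at $\zeta_1,\dots,\zeta_{k-1}$. The limit of the determinant is
strictly positive by Proposition~\ref{prop:heat}. Thus the quotient is less
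than one if $\delta$ is small enough.
\end{proof}

\subsection{Differences of solutions}
We now transfer these lemmas to \eqref{eq:main}.

\begin{prop}\label{prop:sturm}
Let $x,y\in V$ and $w(t)=u(t,x)-u(t,y)$.
\begin{itemize}
\item[(a)] For $t>0$, a.s.\ either $\tau(w(t))=\tau(w(0))$ or
$|\tau(w(t))|<|\tau(w(0))|$. If $w(0)\neq0$ has finite type, then $w(t)\ne0$
a.s.
\item[(b)] If $0<\tau(w(0))<\infty$, then
$\P(w(h)\in D(A),\ \gamma(w(h))\le0)\to0$ as $h\to0$.
\item[(c)] If $(\lambda_s)$ is an entrance law on $H^2$, then
$x-y\in C_{k_0}$ for $\lambda_s$-a.e.\ $(x,y)$.
\item[(d)] Let $x_n$, $y_n$ be $\cF_0$-measurable and bounded in probability
in $V$, and let $x_n-y_n\to d$ in probability in $H$. Then, for every integer
$k\ne0$,
\[
\P\big(\tau(d)=k,\ u(1,x_n)-u(1,y_n)\notin C_k\big)\to0.
\]
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{eq:V}, on a bounded time interval a solution coincides with that of
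the equation with truncated $f$, outside an event whose probability tends to
zero as the level of truncation grows, uniformly over bounded sets of initial
data in $V$. So (a) follows from Lemma~\ref{lm:vd}. The bound of
Lemma~\ref{lm:dim} does not depend on the truncation, and it gives (c) by
\eqref{eq:mom}, since $\lambda_s=\lambda_{s-l}P_l$. In (d), conditioning and
passing to a.s.\ convergent subsequences reduces the claim to deterministic
sequences that are bounded in $V$. It then follows from Lemma~\ref{lm:open}
and (a).

For (b), truncate $f$ and apply Lemma~\ref{lm:open} with $d=w(0)$ to the
function $d-\delta\one$. For $h\le h_0$ we get $Td\ge\delta\,T\one$ on
$(0,\zeta)$ with probability at least $1-\eps$. By Lemma~\ref{lm:minor}(ii)
with $k=1$, with probability at least $1-\eps$ one has
$\ip{\psi^n}{T\one}\ge c\ip{\psi^n}{S(h)\one}$ for infinitely many $n$. If
both events occur and $Td\in D(A)$, then
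$\gamma(Td)\ge\delta c\,\gamma(S(h)\one)>0$.
\end{proof}

The next lemma says that a type which does not change in time survives
passage to the limit.

\begin{lemma}\label{lm:limit}
Let $\lambda^n\to\lambda$ on $H^2$, with
$\sup_n\lambda^n(\|x\|^2+\|y\|^2)<\infty$ and $\tau(x-y)$ finite
$\lambda$-a.s. Let $\mathcal J$ be a set of types, and assume that for
$\cF_0$-measurable $(x_n,y_n)$ with law $\lambda^n$
\[
\P\big(\tau(x_n-y_n)=\tau(u(1,x_n)-u(1,y_n))\in\mathcal J\big)\to1.
\]
Then $\tau(x-y)\in\mathcal J\cup\{0\}$ $\lambda$-a.s.
\end{lemma}
\begin{proof}
By Skorokhod's theorem we may assume that $x_n-y_n\to d$ a.s. On
$\{\tau(d)=k\}$, $k\ne0$, Proposition~\ref{prop:sturm}(d) and the hypothesis
give $x_n-y_n\in C_k$ and $\tau(x_n-y_n)\in\mathcal J$, outside an event of
vanishing probability. The set $\{|\tau|<|k|\}$ is closed and does not contain
$d$, so in fact $\tau(x_n-y_n)=k$. Hence $k\in\mathcal J$ whenever
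$\P(\tau(d)=k)>0$.
\end{proof}

\section{Invariant measures and ergodicity}\label{sec:inv}
A \emph{stationary solution} is an adapted process $(u(t))_{t\in\R}$ such that
$u(t)=u(t;s,u(s))$ a.s.\ for $s<t$ and the law of $u(t)$ does not depend on
$t$. Its joint law with the noise is shift invariant. By Kolmogorov's
extension theorem, every invariant measure is the law of a stationary
solution.

\begin{defi}
A random equilibrium is a $\cG_{-\infty}^0$-measurable function $e$ of the
noise such that $e(t):=e(\theta_t\omega)$ is a stationary solution.
\end{defi}

\begin{thm}\label{thm:class}
Assume (H1)--(H3). The map $e\mapsto\E\gamma(e)$ is a bijection from the set
of random equilibria onto a nonempty compact set $K\subset\R$. Let $e_\kappa$,
$\kappa\in K$, be its inverse, and $\nu_\kappa$ the law of $e_\kappa$.
\begin{itemize}
\item[(i)] The ergodic invariant measures are exactly the $\nu_\kappa$, and
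$e_\kappa$ is the only stationary solution with law $\nu_\kappa$.
\item[(ii)] The map $\kappa\mapsto e_\kappa$ is continuous in probability. For
$\alpha<\beta$ one has $\gamma(e_\alpha)<\gamma(e_\beta)$ a.s., and
$\tau(e_\beta-e_\alpha)$ is a deterministic element of $\{1,\dots,k_0\}$.
\item[(iii)] Each $\nu_\kappa$ is mixing. If $x$ is $\cF_0$-measurable with
law $\nu_\kappa$, then $\E|u(t,x)-e_\kappa(t)|\to0$ as $t\to\infty$.
\end{itemize}
\end{thm}
\begin{proof}
\textsl{Step 1.} Let $\lambda$ be an invariant measure on $H^2$, and $w(t)$ the
difference of the two components of a stationary solution with law $\lambda$.
By Proposition~\ref{prop:sturm}(c) its type is finite. The law of
$|\tau(w(t))|$ does not depend on $t$, so $\tau(w(t))=\tau(w(0))$ a.s.\ by
part (a). Since $w(h)\in D(A)$ by \eqref{eq:mom}, part (b) gives
\[
\lambda\big(\tau(x-y)>0,\ \gamma(x-y)\le0\big)
=\P\big(\tau(w(0))>0,\ \gamma(w(h))\le0\big)\to0
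\]
as $h\to0$. By symmetry we conclude that
\begin{equation}\label{eq:sign}
\sgn\gamma(w(t))=\sgn\tau(w(t))=\sgn\tau(w(0))\quad\text{a.s.}
\end{equation}
In particular $\gamma(x)=\gamma(y)$ implies $x=y$, $\lambda$-a.s.

\smallskip\noindent\textsl{Step 2.} Let $u$ be a stationary solution whose law
$\nu$ is ergodic. Let $\nu_\omega$ be the conditional law of $u(0)$ given the
noise (the statistical equilibrium of \cite{LJ}). It is
$\cG_{-\infty}^0$-measurable, and $\Phi_t(\cdot,\omega)$ maps it to
$\nu_{\theta_t\omega}$ a.s. Hence $\lambda=\E(\nu_\omega\otimes\nu_\omega)$ is
an invariant measure on $H^2$. Set
\[
Y_t=\nu_{\theta_t\omega}\{y:\gamma(y)<\gamma(u(t))\}.
\]
By \eqref{eq:sign}, $Y_t=Y_0$ a.s. We claim that $Y_0$ is constant. For large
$t$, $Y_0$ is close in $L_1$ to a function of $u(0)$ and of the noise on
$[-t,0]$. By stationarity $Y_0=Y_t$ is equally close to a function of $u(t)$
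and of the noise on $[0,t]$, hence to a function of $u(0)$ and of the noise
after time $0$. Conditioning on $\cF_0$, we see that $Y_0$ is close to a
function of $u(0)$ alone. Thus $Y_0=\phi(u(0))$ for some $\phi$, and
$\phi(u(t))=Y_t=\phi(u(0))$. By ergodicity $\phi$ is constant.

If $X$, $X'$ are independent real random variables with the same law and
$\P(X'<X\,|\,X)$ is constant, then $X$ is constant. Hence $\gamma$ is
$\nu_\omega$-a.s.\ constant, and by Step 1 the measure $\lambda$ is carried by
the diagonal. Therefore $\nu_\omega$ is a Dirac mass, and $u(0)$ is a random
equilibrium.

\smallskip\noindent\textsl{Step 3.} Let $e$ be a random equilibrium with law
$\nu$. For bounded measurable $\phi$ one has
$P_t\phi(e(-t))=\E[\phi(e)|\cG_{-\infty}^{-t}]$. By the zero-one law,
\begin{equation}\label{eq:mix}
P_t\phi\to\nu(\phi)\quad\text{in }L_1(\nu).
\end{equation}
So $\nu$ is mixing, and the same holds for the joint law of two random
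equilibria. If $e'$ is a second random equilibrium, $\tau(e'-e)$ is a shift
invariant function of the noise, hence a constant. By \eqref{eq:sign}, either
$e=e'$ or $\gamma(e'-e)$ has a fixed strict sign. Thus $e\mapsto\E\gamma(e)$
is injective. This proves (i) and the second part of (ii).

Let $\tilde e(t)=\E[e(t)|\cG_0^t]$. By stationarity and martingale
convergence,
\begin{equation}\label{eq:recent}
\E|e(t)-\tilde e(t)|\to0.
\end{equation}
If $x$ is $\cF_0$-measurable with law $\nu$, then $(u(t,x),\tilde e(t))$ and
$(e(t),\tilde e(t))$ have the same law. This proves (iii).

\smallskip\noindent\textsl{Step 4.} Invariant measures exist by
\eqref{eq:diss} and the Krylov--Bogoliubov theorem, so $K$ is not empty. It is
bounded by \eqref{eq:mom}. Let $\kappa_n\in K$ converge. By \eqref{eq:mom} the
laws of $(e_{\kappa_n},e_{\kappa_{n'}})$ are tight in $C^1(\bar D)^2$, and
\[
\E|\gamma(e_{\kappa_n})-\gamma(e_{\kappa_{n'}})|=|\kappa_n-\kappa_{n'}|.
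\]
Any limit point of these laws, as $n,n'\to\infty$, is therefore an invariant
measure under which $\gamma(x)=\gamma(y)$. By Step 1 it is carried by the
diagonal. Hence $e_{\kappa_n}$ is Cauchy in probability in $C^1(\bar D)$. Its
limit $e$ is a random equilibrium by \eqref{eq:lip}, and
$\E\gamma(e)=\lim\kappa_n$ by \eqref{eq:mom}. Thus $K$ is closed and
$\kappa\mapsto e_\kappa$ is continuous.
\end{proof}

By the ergodic decomposition, the invariant measures are exactly the mixtures
$\int_K\nu_\kappa\,\pi(d\kappa)$, and the mixing measure $\pi$ is unique.

\begin{rmk}
(i) Hypothesis (H3) cannot be dropped. Take Neumann conditions, $f(r)=r^3$,
$F(r)=-r$, $B_j=0$, and $G(z,r)=-2r$ with $m(Z)=1$. The constants $\pm1$ are
then stationary between jumps and are exchanged by each jump. The ergodic
measure $(\delta_1+\delta_{-1})/2$ has the same mean boundary value as
$\delta_0$. It is not the law of a random equilibrium, as \eqref{eq:recent}
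would fail.

\noindent(ii) The theorem is false for periodic boundary conditions, even
without noise. For $\eta>4\pi^2$ the equation $\partial_tu=u''+\eta u-u^3$ has
a circle of equilibria, so its ergodic measures do not embed in $\R$.
\end{rmk}

\section{Asymptotic behavior}\label{sec:asy}
Throughout this section $u(t)=u(t,x_0)$, with $x_0\in H$ fixed.

\begin{thm}\label{thm:conv}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] The laws of $u(t)$, $t\ge1$, are tight, and each of their limit
points as $t\to\infty$ is an invariant measure.
\item[(ii)] There are $K$-valued random variables $\kappa_-\le\kappa_+$, with
no point of $K$ strictly between them, such that
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\,
\E\big(|u(t)-e_{\alpha_n}(t)|\wedge|u(t)-e_{\beta_n}(t)|\wedge1\big)=0
\]
for all countably valued random variables $\alpha_n,\beta_n\in K$ that
converge in probability to $\kappa_-$ and $\kappa_+$, respectively.
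\end{itemize}
\end{thm}
The approximations are there only because $e_\kappa$ is defined up to a null
set that depends on $\kappa$. If $K$ is countable, (ii) says that
\[
\min\big(|u(t)-e_{\kappa_-}(t)|,\,|u(t)-e_{\kappa_+}(t)|\big)\to0
\quad\text{in probability}.
\]
If $K$ is an interval, then $\kappa_-=\kappa_+$ and the law of $u(t)$ converges
to $\E\nu_{\kappa_-}$. Without noise $\kappa_\pm$ are constants and $u$ is
continuous, so $u$ converges to one of the two equilibria. This is the theorem
of Zelenyak and Matano for our class of equations.

We prepare the proof with three lemmas and a proposition. By
Proposition~\ref{prop:sturm}(a), for each $\kappa\in K$ the type of
$u(n)-e_\kappa(n)$ is a.s.\ constant for large integers $n$. Call its final
value $\tau_\kappa$. By the same proposition,
\begin{equation}\label{eq:final}
\P\big(\tau(u(t)-e_\kappa(t))\ne\tau_\kappa\big)\to0
\quad\text{as }t\to\infty.
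\end{equation}
Set $\sigma_\kappa=\sgn\tau_\kappa$, with the convention $\sgn\infty=0$.

Call $(\Gamma,\alpha,\beta)$ \emph{admissible} if $\alpha\le\beta$ belong to
$K$ and $\Gamma\in\cG_{-\infty}^{\infty}$ is an event of positive probability
on which $\tau_\alpha$ and $\tau_\beta$ are constant. For such a triple, let
$\Lambda_t$ be the law of $(u(t),e_\alpha(t),e_\beta(t))$ under
$\P(\,\cdot\,|\Gamma)$, and let $\cL$ be the set of limit points of
$\Lambda_t$ as $t\to\infty$. It is compact by \eqref{eq:diss}. We write
$(x,y_\alpha,y_\beta)$ for the coordinates of $H^3$, and set
\[
\rho=|x-y_\alpha|\wedge|x-y_\beta|\wedge1.
\]
A measure $\lambda\in\cL$ is \emph{trivial} if $\lambda(\rho)=0$. Let
$\lambda^\alpha$ and $\lambda^\beta$ be the laws of
$(e_\alpha,e_\alpha,e_\beta)$ and $(e_\beta,e_\alpha,e_\beta)$.

\begin{lemma}\label{lm:L}
Let $(\Gamma,\alpha,\beta)$ be admissible.
\begin{itemize}
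\item[(a)] Every sequence $t_j\to\infty$ has a subsequence along which
$\Lambda_{t_j+s}\to\lambda_s$, locally uniformly in $s\in\R$, where
$(\lambda_s)$ is an entrance law in $\cL$.
\item[(b)] Under $\lambda\in\cL$, the pair $(y_\alpha,y_\beta)$ has the law of
$(e_\alpha,e_\beta)$. The type of $x-y_\alpha$ is finite, belongs to
$\{0,\tau_\alpha\}$, and does not change along the motion started from
$\lambda$. The same holds for $\beta$.
\item[(c)] Every trivial $\lambda\in\cL$ is a convex combination of
$\lambda^\alpha$ and $\lambda^\beta$. In particular it is invariant.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\P(\Gamma|\cF_t)\to\one_\Gamma$ in $L_1$, the joint law under
$\P(\,\cdot\,|\Gamma)$ of the triple at time $t$ and of the noise after $t$
differs by $o(1)$, in total variation, from the product of $\Lambda_t$ and the
law of the noise. Hence $\Lambda_{t+s}-\Lambda_tP_s\to0$ uniformly in $s\ge0$,
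and (a) follows by tightness and a diagonal argument.

The first claim of (b) holds because the shift is mixing. The types are finite
by (a) and Proposition~\ref{prop:sturm}(c). They belong to
$\{0,\tau_\alpha\}$ by \eqref{eq:final} and Lemma~\ref{lm:limit}. This applies
also to $\lambda P_t\in\cL$. A zero difference stays zero and a nonzero one
stays nonzero by Proposition~\ref{prop:sturm}(a), so the type does not change.

In (c) we may assume $\alpha<\beta$. Let $(\lambda_s)$ be an entrance law in
$\cL$ with $\lambda_0=\lambda$, and let $\nu$ be the law of
$(e_\alpha,e_\beta)$. Restrict $\lambda_s$ to $\{x=y_\alpha\}$ and project it on
the last two coordinates. By (b), the resulting measures $\nu_s\le\nu$ have a
constant mass $p$ and satisfy $\nu_sP_t=\nu_{s+t}$. By \eqref{eq:mix},
$\nu_0(\phi)=\nu_{-t}(P_t\phi)\to p\,\nu(\phi)$. Hence
$\lambda=p\lambda^\alpha+(1-p)\lambda^\beta$.
\end{proof}

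\begin{lemma}\label{lm:small}
For every $\eps>0$ there is $\delta>0$ with the following property. If
$(\Gamma,\alpha,\beta)$ is admissible, $\beta-\alpha<\delta$ and
$\sigma_\alpha\ge0\ge\sigma_\beta$ on $\Gamma$, then
$\lambda(|x-y_\alpha|\wedge1)\le\eps$ for all $\lambda\in\cL$.
\end{lemma}
\begin{proof}
Otherwise there are such triples with $\beta_n-\alpha_n\to0$, and measures
$\lambda^n$ in the corresponding limit sets that violate the bound. By
\eqref{eq:mom} we may assume that $\lambda^n\to\lambda$. Under $\lambda$ one
has $y_\alpha=y_\beta$, by the continuity of $\kappa\mapsto e_\kappa$, and
$x-y_\alpha\in C_{k_0}$. Lemmas~\ref{lm:L}(b) and \ref{lm:limit} give
$\tau(x-y_\alpha)\ge0\ge\tau(x-y_\beta)$. Hence $x=y_\alpha$ $\lambda$-a.s., a
contradiction.
\end{proof}

The next lemma is the central step. It says that if a complete solution can
leave $e_\alpha$ in time $t_j$, then $u$ cannot be back near $e_\alpha$ at time
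$t_j$, because the two solutions would have to overtake each other.

\begin{lemma}\label{lm:return}
Let $(\Gamma,\alpha,\beta)$ be admissible, with $\tau_\alpha$ equal to an
integer $k\ne0$ on $\Gamma$. Let $(\lambda_s)$ be an entrance law in $\cL$, and
let $t_j\to\infty$. Then at least one of the numbers
\[
\inf_{\eps>0}\liminf_{j\to\infty}\lambda_{-t_j}\big(0<|x-y_\alpha|<\eps\big),
\qquad
\inf_{\eps>0}\liminf_{j\to\infty}\Lambda_{t_j}\big(|x-y_\alpha|<\eps\big)
\]
is zero. The same holds with $\beta$ in place of $\alpha$.
\end{lemma}
\begin{proof}
Suppose that both numbers exceed $c>0$, and write $e=e_\alpha$. There are
$\eps_j\to0$ such that $\lambda_{-t_j}(0<|x-y_\alpha|<\eps_j)\ge c$ for large
$j$. Let $c'=c^2\P(\Gamma)/2$. Choose $s>0$ and $\Gamma'\in\cG_{-s}^\infty$ with
$\P(\Gamma\triangle\Gamma')\le c'/2$.

Using additional randomness, choose $\cF_{-s}$-measurable $x_j$ such that
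$(x_j,e(-s))$ has the law of $(x,y_\alpha)$ under $\lambda_{-t_j}$. Set
$v_j(t)=u(t;-s,x_j)$. Then $(v_j(t),e(t))$ has the law of $(x,y_\alpha)$ under
$\lambda_{t+s-t_j}$. Define
\[
\Omega_j=\{0<|x_j-e(-s)|<\eps_j\},\qquad
\Gamma_j^\eps=\Gamma\cap\{|u(t_j)-e(t_j)|<\eps\}.
\]
The event $\Omega_j\in\cF_{-s}$ has probability at least $c$, and
$\liminf_j\P(\Gamma_j^\eps)\ge c\P(\Gamma)$. If we replace $\Gamma$ by
$\Gamma'$ and $e(t_j)$ by $\tilde e(t_j)$ in the definition of
$\Gamma_j^\eps$, we get an event in $\cG_{-s}^\infty$, which is independent of
$\Omega_j$. By \eqref{eq:recent} it follows that
\begin{equation}\label{eq:both}
\liminf_{j\to\infty}\P(\Omega_j\cap\Gamma_j^\eps)\ge c^2\P(\Gamma)-2\P(\Gamma\triangle\Gamma')\ge c'
\quad\text{for every }\eps>0.
\end{equation}

Fix $t\ge1$. By \eqref{eq:lip}, $\one_{\Omega_j}(v_j(t)-e(t))\to0$ in
probability, and $v_j(t)$ is bounded in probability in $V$ by \eqref{eq:mom}.
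Apply Proposition~\ref{prop:sturm}(d) at time $t$ to $u(t)$ and to the
variable equal to $v_j(t)$ on $\Omega_j$ and to $e(t)$ elsewhere. Together with
part (a) of that proposition, this gives
\[
\P\big(\Omega_j,\ \tau(u(t)-e(t))=k,\ u(t_j)-v_j(t_j)\notin C_k\big)\to0.
\]
Letting $t\to\infty$ and using \eqref{eq:final}, we obtain
\[
\P\big(\Omega_j\cap\Gamma,\ u(t_j)-v_j(t_j)\notin C_k\big)\to0.
\]
On $\Omega_j$ the difference $x_j-e(-s)$ is nonzero and of finite type, so
$v_j(t_j)\ne e(t_j)$ a.s. Thus on $\Omega_j\cap\Gamma_j^\eps$, outside an event
of vanishing probability, $e(t_j)-v_j(t_j)$ is nonzero and within distance
$\eps$ of $C_k$. By \eqref{eq:both},
\[
\lambda_s\big(x\ne y_\alpha,\ \dist(y_\alpha-x,C_k)\le\eps\big)\ge c'.
\]
Let $\eps\to0$. Then $x\ne y_\alpha$ and $y_\alpha-x\in C_k$ with positive
$\lambda_s$-probability. But a nonzero $y_\alpha-x$ has type $-k$ by
Lemma~\ref{lm:L}(b), so it does not belong to $C_k$.
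\end{proof}

\begin{prop}\label{prop:gap}
Let $(\Gamma,\alpha,\beta)$ be admissible. Assume that on $\Gamma$ one of the
following holds:
\begin{itemize}
\item[(1)] $\alpha<\beta$, $K\cap(\alpha,\beta)=\emptyset$, and
$\sigma_\alpha>0>\sigma_\beta$;
\item[(2)] $\alpha=\beta=\max K$ and $\sigma_\alpha>0$, or
$\alpha=\beta=\min K$ and $\sigma_\alpha<0$.
\end{itemize}
Then every element of $\cL$ is trivial.
\end{prop}
\begin{proof}
\textsl{Step 1.} We show that
\begin{equation}\label{eq:typ}
\sup_{\lambda\in\cL}\ \min_{0\le r\le n}(\lambda P_r)(\rho)\to0
\quad\text{as }n\to\infty.
\end{equation}
Let $\lambda^n\in\cL$, and let $\bar\lambda$ be a limit point of the averages
$n^{-1}\int_0^n\lambda^nP_r\,dr$. It is invariant, and its last two marginals
are $\nu_\alpha$ and $\nu_\beta$. By Theorem~\ref{thm:class}(i), its ergodic
components are laws of triples $(e_\kappa,e_\alpha,e_\beta)$. By
Lemmas~\ref{lm:L}(b) and \ref{lm:limit}, under $\bar\lambda$ the types of
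$x-y_\alpha$ and $x-y_\beta$ belong to $\{0,\tau_\alpha\}$ and
$\{0,\tau_\beta\}$. By Theorem~\ref{thm:class}(ii) and the hypothesis, this
forces $\kappa\in\{\alpha,\beta\}$. Hence $\bar\lambda(\rho)=0$, which proves
\eqref{eq:typ}. In particular $\cL$ contains a trivial measure.

\smallskip\noindent\textsl{Step 2.} Suppose from now on that $\cL$ contains a
nontrivial measure $\lambda^*$. Let $\bar\lambda\in\cL$ be trivial, and let
$(\lambda_s)$ be an entrance law in $\cL$ with $\lambda_0$ nontrivial. We claim
that there are $t_j\to\infty$ and a trivial $\hat\lambda\in\cL$ such that
\begin{equation}\label{eq:times}
\Lambda_{t_j}\to\bar\lambda,\qquad\lambda_{-t_j}\to\hat\lambda.
\end{equation}
Start from any sequence along which $\Lambda_{t_j}\to\bar\lambda$. As
$\bar\lambda$ is invariant, there are $n_j\to\infty$ such that
$\Lambda_{t_j+r_j}\to\bar\lambda$ whenever $0\le r_j\le n_j$. By
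\eqref{eq:typ}, applied to $\lambda_{-t_j-n_j}$, we can choose $r_j$ so that
$\lambda_{-t_j-r_j}(\rho)\to0$. A subsequence of $t_j+r_j$ satisfies
\eqref{eq:times}.

By Lemma~\ref{lm:L}(b), $\lambda_s(\rho>0)$ is a positive constant, while
$\lambda_{-t_j}(\rho)\to0$. Hence, along a subsequence, the first number in
Lemma~\ref{lm:return} is positive for $\alpha$ or for $\beta$. In case (2) the
second number equals one, which is a contradiction. In case (1) the second
number is positive for both $\alpha$ and $\beta$, unless $\bar\lambda$ is
$\lambda^\alpha$ or $\lambda^\beta$. So these are the only possible trivial
elements of $\cL$.

\smallskip\noindent\textsl{Step 3.} We are in case (1), and by symmetry we may
assume that $\lambda^\alpha\in\cL$. We use a first exit argument of
Butler--McGehee type (cf.\ \cite{BW}). Let $\phi=|x-y_\alpha|\wedge1$, and fix
$0<a<\lambda^*(\phi)\wedge\lambda^\beta(\phi)$. Choose $s_j\to\infty$ with
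$\Lambda_{s_j}\to\lambda^\alpha$. Let $s_j'$ be the first time after $s_j$ at
which the continuous function $t\mapsto\Lambda_t(\phi)$ equals $a$. It is
finite because $\lambda^*\in\cL$, and $s_j'-s_j\to\infty$ because
$\lambda^\alpha$ is invariant. Lemma~\ref{lm:L}(a), applied to $s_j'$, gives an
entrance law $(\lambda_s)$ in $\cL$ with
\[
\lambda_0(\phi)=a,\qquad\lambda_s(\phi)\le a\quad\text{for }s\le0.
\]
By Step 2, $\lambda_0$ is nontrivial. Choose $t_j$ as in \eqref{eq:times}, for
this entrance law and $\bar\lambda=\lambda^\alpha$. Since
$\hat\lambda(\phi)\le a$, we must have $\hat\lambda=\lambda^\alpha$. The two
numbers in Lemma~\ref{lm:return} are then $\lambda_0(x\ne y_\alpha)>0$ and $1$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $K_0$ be a countable dense subset of $K$ that contains $\min K$, $\max K$
and the endpoints of all bounded components of $\R\setminus K$. For
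$\alpha<\beta$ in $K_0$, the event $\{\sigma_\alpha\le0\le\sigma_\beta\}$ is
null. Otherwise it contains an event $\Gamma$ for which
$(\Gamma,\alpha,\beta)$ is admissible. Under $\lambda\in\cL$, the types of
$y_\alpha-x$ and $x-y_\beta$ are then nonnegative, and hence so is the type of
$y_\alpha-y_\beta$. This contradicts Theorem~\ref{thm:class}(ii). Define
\[
\kappa_-=\sup\{\kappa\in K_0:\sigma_\kappa\ge0\},\qquad
\kappa_+=\inf\{\kappa\in K_0:\sigma_\kappa\le0\},
\]
with $\sup\emptyset=\min K$ and $\inf\emptyset=\max K$. Then
$\kappa_-\le\kappa_+$ a.s. No point of $K_0$, and hence no point of $K$, lies
strictly between them.

Let $\eps>0$, and take $\delta\le\eps$ as in Lemma~\ref{lm:small}. Almost
surely one of two things happens. If some $\sigma_\kappa$ vanishes, or if both
sets above are nonempty and $\kappa_-=\kappa_+$, then there are
$\alpha\le\kappa_-\le\kappa_+\le\beta$ in $K_0$ with $\beta-\alpha<\delta$ and
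$\sigma_\alpha\ge0\ge\sigma_\beta$. Otherwise the pair
$(\alpha,\beta)=(\kappa_-,\kappa_+)$ lies in $K_0^2$ and satisfies (1) or (2) of
Proposition~\ref{prop:gap}. So $\Omega$ splits, up to a null set, into
countably many events $\Gamma$, each belonging to an admissible triple
$(\Gamma,\alpha,\beta)$ to which Lemma~\ref{lm:small} or
Proposition~\ref{prop:gap} applies.

Consider the Wasserstein distance for the metric $|x-y|\wedge1$. In the first
case every limit point of the law of $u(t)$ given $\Gamma$ is within distance
$\eps$ of $\nu_\alpha$. In the second case it is invariant, by
Lemma~\ref{lm:L}(c). Hence every limit point of the law of $u(t)$ is within
distance $\eps$ of the closed convex set of invariant measures. Tightness
follows from \eqref{eq:diss}, and (i) is proved.

The partition defines countably valued random variables $\alpha^\eps$,
$\beta^\eps$, within $\eps$ of $\kappa_-$, $\kappa_+$, such that
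\[
\limsup_{t\to\infty}\E\big(|u(t)-e_{\alpha^\eps}(t)|\wedge
|u(t)-e_{\beta^\eps}(t)|\wedge1\big)\le\eps.
\]
The function $\varpi(\kappa,\kappa')=\E(|e_\kappa-e_{\kappa'}|\wedge1)$ is
continuous on $K^2$ and vanishes on the diagonal. Since the shift is mixing,
\[
\lim_{t\to\infty}\E\big(|e_{\alpha_n}(t)-e_{\alpha^\eps}(t)|\wedge1\big)
=\E\,\varpi(\alpha_n,\alpha^\eps),
\]
and likewise for $\beta_n$. Letting $n\to\infty$ and then $\eps\to0$ proves
(ii).
\end{proof}

\begin{rmk}\label{rmk:sharp}
The pair in Theorem~\ref{thm:conv} cannot be replaced by a single equilibrium,
and the law of $u(t)$ need not converge. Let $dX=\varsigma(X)\,dW_1$, $X(0)=0$,
where $\varsigma:\R\to[1,2]$ is Lipschitz. Then $u=\tanh X$ is a spatially
constant solution of \eqref{eq:main} with Neumann conditions and
\[
B_1(r)=(1-r^2)\,\varsigma(\operatorname{artanh}r),\qquad
F(r)=-r(1-r^2)\,\varsigma(\operatorname{artanh}r)^2.
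\]
Both functions are extended by zero outside $(-1,1)$, and they are Lipschitz.
For $f$ we take any function as in (H1) that vanishes on $[-1,1]$. The process
$X$ is recurrent and $|X(t)|\to\infty$ in probability, so $u$ alternates
forever between the equilibria $\pm1$.

Now let $\varsigma=1$ on $\R_+$, and let $\varsigma$ take alternately the values
$\varsigma_-=1$ and $\varsigma_-=2$ on the intervals $[-a_{n+1},-a_n-1]$, where
$a_n\to\infty$ and $a_{n+1}/a_n\to\infty$. Write $X$ as a time-changed Brownian
motion and let $t_n=a_na_{n+1}$. Along even $n$ and along odd $n$,
$X(t_n)/\sqrt{t_n}$ converges in law to the value at time one of a Brownian
motion with diffusion coefficient $1$ on $\R_+$ and $\varsigma_-$ on $\R_-$.
This is positive with probability $\varsigma_-/(1+\varsigma_-)$ \cite{KW}. Hence
both $\frac12\delta_1+\frac12\delta_{-1}$ and
$\frac23\delta_1+\frac13\delta_{-1}$ are limit points of the law of $u(t)$.
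\end{rmk}

\appendix
\section{Auxiliary results}
Both statements below are classical (see \cite{Kar,KM}); we include short
proofs of the forms used above. Let $p_t(\xi,\zeta)$ be the kernel of $S(t)$,
and recall that $D_k=\{0<\xi_1<\dots<\xi_k<1\}$.

\begin{prop}\label{prop:heat}
For $t>0$ and $\xi,\zeta\in D_k$ one has $\det(p_t(\xi_i,\zeta_j))>0$. The
determinant remains strictly positive if its first row is replaced by
$(\gamma(p_t(\cdot,\zeta_j)))_j$, and the symmetric statement holds at the
right endpoint.
\end{prop}
\begin{proof}
By the Karlin--McGregor formula \cite{KM}, the determinant is the transition
density of $k$ independent Brownian motions, reflected or killed at the
endpoints, on the event that they do not meet. So it is nonnegative. As a
function of $(t,\xi)$ it solves the heat equation in $D_k$, and it is positive
at $\xi=\zeta$ for small $t$. The strong maximum principle gives the first
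claim. On the open face $\xi_1=0$ the determinant satisfies the Dirichlet or
the Neumann condition. By Hopf's lemma its value and its inward normal
derivative cannot both vanish there, which gives the second claim.
\end{proof}

\begin{prop}\label{prop:jacobi}
Let $\sT$ be a matrix whose minors are all strictly positive, and define
$\Delta_I(j)$ as in Section~\ref{sec:wp}. If $I\le I'$ componentwise and
$j<j'$, then
\[
\Delta_I(j')\,\Delta_{I'}(j)\le\Delta_I(j)\,\Delta_{I'}(j').
\]
\end{prop}
\begin{proof}
We may assume that $j,j'\notin J$. The claim is then that
$\Delta_I(j')/\Delta_I(j)$ is nondecreasing in $I$. One can pass from $I$ to
$I'$ by increasing one element at a time, starting from the last. So it is
enough to consider $I=I_0\cup\{i\}$ and $I'=I_0\cup\{i'\}$ with $i<i'$. In this
case Jacobi's identity for complementary minors reads
\[
\Delta_I(j)\Delta_{I'}(j')-\Delta_I(j')\Delta_{I'}(j)
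=\det\sT[I_0,J]\;\det\sT[I\cup I',J\cup\{j,j'\}]>0.\qedhere
\]
\end{proof}

\end{document}
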